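\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Partial H\"older Regularity for\\
Cross-Diffusion Systems with Entropy Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braukhoff, Raithel, and Zamponi proved that bounded weak solutions of a class of cross-diffusion systems with entropy structure are H\"older continuous outside a relatively closed set of parabolic dimension less than the space dimension, and that the gradient is H\"older continuous there if the coefficients are. We give a short, self-contained proof. One Caccioppoli inequality and Duhamel's formula yield a decay estimate from which both the $C^{0,\alpha}$- and the $C^{1,\sigma}$-regularity follow. The dimension bound comes from a counting argument on level sets of the gradient. The proof uses no reverse H\"older inequality, no auxiliary boundary value problem, and no blow-up argument.
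\end{abstract}

\section{Introduction}

The subject of this paper is the interior regularity of bounded weak solutions $u=(u_1,\dots,u_n)$ of
\begin{equation}\label{system}
\partial_t u-\nabla\cdot A(u)\nabla u=f(u)\quad\text{in }\Lambda:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^d$ is open. Such systems describe gas mixtures, competing populations, and chemotaxis. The matrix $A(u)$ is usually not positive definite. What one has instead is an \emph{entropy structure}: a convex function $h$ for which $h''A$ is positive definite, see \cite{J15}. The typical example is $h(y)=\sum_i y_i(\log y_i-1)$, whose Hessian is unbounded.

Partial regularity in this setting is due to Braukhoff, Raithel, and Zamponi \cite{BRZ}. Their idea is to replace $h$ by a ``glued entropy'' with bounded Hessian, whose relative entropy gives a Caccioppoli inequality. They then follow Giaquinta and Struwe \cite{GS}. A Caccioppoli inequality with time-dependent weighted means, a Poincar\'e inequality that is uniform in time, and a parabolic version of Gehring's lemma \cite{Geh} show that $\nabla u\in L^p_{\rm loc}$ for some $p>2$. The solution is then compared with that of a frozen Cauchy--Dirichlet problem, for which one needs existence, a second Caccioppoli inequality, and interior estimates. The glued entropy has since been applied to weak--strong uniqueness \cite{GHJ}, and global strong solutions have been obtained for Maxwell--Stefan systems with three species or additive frictions \cite{B1,B2}. We know of no other proof of the general theorem of \cite{BRZ}.

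Here we reprove that theorem with its two companions, namely \cite[Theorem 6, Corollary 1, Theorem 7]{BRZ}. They are Theorem~\ref{main}, Corollary~\ref{dimension}, and Theorem~\ref{higher} below. We keep the idea of regularizing the entropy, and replace the scheme of \cite{GS} by two observations.

First, after freezing, \eqref{system} is a heat equation $\partial_t u-A_0\Delta u=\nabla\cdot Y+f(u)$ with a matrix diffusivity and the error $Y=(A(u)-A_0)\nabla u$. Convolution with the gradient of the heat kernel maps $L^p$ locally into $L^2$ for some $p<2$. So, if we estimate $u$ rather than $\nabla u$, we need $Y$ to be small only in $L^p$, and for this $\nabla u\in L^2$ is enough.

Second, a cylinder of radius $r$ at a singular point carries Dirichlet energy comparable to $r^d$, and a fixed fraction of it lies where $|\nabla u|$ is comparable to $1/r$. Well separated scales therefore use disjoint parts of the energy. This forces the dimension of the singular set below $d$.

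Both steps have antecedents. Freezing coefficients and convolving with the fundamental solution is the classical method of Schauder theory, see \cite{E}. For positive definite systems, regularity criteria can also be obtained without higher integrability by indirect arguments \cite{GG,DM}, although this alone does not give a dimension bound below $d$. Our counting argument applies Widman's hole-filling idea \cite{W} to superlevel sets, which also appear in the proof of Gehring's lemma. Other dimension reductions that avoid higher integrability, based on porosity, are in \cite{KM,DF}. We use only textbook tools: the Fourier transform, Lebesgue's differentiation theorem, and the inequalities of H\"older, Young, and Poincar\'e.

\subsection{Overview}
Section~\ref{results} states the result for the five models of \cite{BRZ}. Section~\ref{strategy} contains the general theorems and the estimates behind them. The entropy is regularized in Section~\ref{sec_entropy}, and the models are treated in Section~\ref{sec_models}. The regularity proof occupies Sections~\ref{sec_basic}--\ref{sec_higher}.

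\subsection{Notation}
Points of $\R^{d+1}$ are written $z=(x,t)$. H\"older spaces, the Hausdorff measures $H^s$, and Minkowski dimension refer to the metric $\delta(z,z'):=\max\{|x-x'|,|t-t'|^{1/2}\}$. We put $\Cc_r(z):=B_r(x)\times(t-r^2,t)$ and $\Cc_r:=\Cc_r(0)$, and $(u)_{z,r}$ is the mean of $u$ on $\Cc_r(z)$. The pair $(z,r)$ is \emph{admissible} if $0<r\le1$ and $\overline{\Cc_r(z)}\subset\Lambda$.

We treat two state spaces at once:
\begin{align*}
&\text{non volume-filling:}&&\dom:=(0,d_1)\times\dots\times(0,d_n),&&V:=\R^n;\\
&\text{volume-filling }(n\ge2,\ d_i=1)\text{:}&&\dom:=\{y\in(0,1)^n:\textstyle\sum_i y_i=1\},&&V:=\{\rho\in\R^n:\textstyle\sum_i\rho_i=0\}.
\end{align*}
In both cases $K:=\overline{\dom}$ is compact and convex, and $K-K\subset V$. A constant is \emph{structural} if it depends only on $d$, $K$, $A$, $\sup|f|$, and the function $g$ of Definition~\ref{regular}. We write $a\lesssim b$ if $a\le Cb$ with $C$ structural.

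\section{Main results}\label{results}

Throughout, $f:K\to\R^n$ is a bounded Borel function. Initial and boundary conditions play no role, so we use the following notion, which includes the bounded weak solutions of \cite[Definition 1]{BRZ}.

\begin{definition}[Bounded weak solution]
A \emph{bounded weak solution} is a measurable map $u:\Lambda\to K$ with $\nabla u\in L^2_{\rm loc}(\Lambda)$ that satisfies \eqref{system} in the sense of distributions.
\end{definition}

\subsection{Volume-filling systems}
For constants $k_{ij}=k_{ji}>0$ let
\begin{equation}\label{M}
M_{ij}(y):=\delta_{ij}\sum_{l=1}^n k_{il}y_l-k_{ij}y_i.
\end{equation}
The values $k_{ii}$ cancel in this formula. The columns of $M(y)$ sum to zero, so its range lies in $V$.

\begin{example}[Maxwell--Stefan model]\label{MS}
Here $\partial_tu+\nabla\cdot J=f(u)$, where $\nabla u=-M(u)J$ and $\sum_iJ_i=0$. We show in Section~\ref{sec_models} that $M(y)|_V$ is invertible, so this is \eqref{system} with $A(y)=(M(y)|_V)^{-1}$ on $V$ and $A(y)=0$ on $V^\perp$.
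\end{example}

\begin{example}[Diffusion with size exclusion]\label{HB}
This is \eqref{system} with $A=M$.
\end{example}

In both models, summing the equations shows that $\sum_iu_i=1$ persists in time if $\sum_if_i=0$.

\subsection{Non volume-filling systems}
In the next three examples $n=2$ and all parameters are positive.

\begin{example}[Shigesada--Kawasaki--Teramoto model]\label{SKT}
\[
A(y)=\begin{pmatrix}\alpha_{10}+2\alpha_{11}y_1+\alpha_{12}y_2&\alpha_{12}y_1\\
\alpha_{21}y_2&\alpha_{20}+\alpha_{21}y_1+2\alpha_{22}y_2\end{pmatrix}.
\]
\end{example}

\begin{example}[Semiconductor model with electron-hole scattering]\label{SC}
\[
A(y)=\frac1{1+\mu_2y_1+\mu_1y_2}
\begin{pmatrix}\mu_1(1+\mu_2y_1)&\mu_1\mu_2y_1\\ \mu_1\mu_2y_2&\mu_2(1+\mu_1y_2)\end{pmatrix}.
\]
(The first entry is printed with a minus sign in \cite{BRZ}. The entropy identity used there requires the plus sign.)
\end{example}

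\begin{example}[Regularized Patlak--Keller--Segel model]\label{PKS}
\[
A(y)=\begin{pmatrix}1&-y_1\\ \delta_0/\beta&1/\beta\end{pmatrix},\qquad
f(y)=\begin{pmatrix}0\\(\mu_0y_1-y_2)/\beta\end{pmatrix}.
\]
(The parabolic-elliptic case $\beta=0$ is not of the form \eqref{system} and is not treated here.)
\end{example}

The results \cite[Theorems 1--5]{BRZ} for these models read as follows.

\begin{theorem}\label{models}
Let $u$ be a bounded weak solution of one of Examples~\ref{MS}--\ref{PKS}. There are an open set $\Lambda_0\subset\Lambda$ and $\gamma>0$ such that $H^{d-\gamma}(\Lambda\setminus\Lambda_0)=0$ and $u,\nabla u\in C^{0,\alpha}_{\rm loc}(\Lambda_0)$ for every $\alpha\in(0,1)$.
\end{theorem}

\section{Our strategy}\label{strategy}

\subsection{Regular entropies}
The next definition records the properties for which the glued entropy was designed in \cite{BRZ}.

\begin{definition}[Regular entropy]\label{regular}
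A function $g$ of class $C^2$ near $K$ is a \emph{regular entropy} for $A$ if there is $\lambda_0>0$ such that, for all $y\in K$,
\begin{equation}\label{coercive}
\rho\cdot g''(y)\rho\ge\lambda_0|\rho|^2\quad(\rho\in\R^n),\qquad
\rho\cdot g''(y)A(y)\rho\ge\lambda_0|\rho|^2\quad(\rho\in V).
\end{equation}
\end{definition}

\subsection{Sufficient conditions for the existence of a regular entropy}
\begin{itemize}[leftmargin=.5in]
\item[\textbf{(H1)}] $h(y)=\sum_ih_i(y_i)$ with convex functions $h_i\in C^2((0,d_i))$.
\item[\textbf{(H2)}] There are $\lambda>0$ and $\nu\ge0$, with $\nu=0$ in the non volume-filling case, such that
\[
\rho\cdot h''(y)A(y)\rho\ge\lambda|\rho|^2-\nu\Big(\sum_i\rho_i\Big)^2\qquad(y\in\dom,\ \rho\in\R^n).
\]
\item[\textbf{(H3)}] There is $\mu>0$ such that, whenever $h_i''$ is unbounded, some function $a_i\ge\mu$ on $\dom$ satisfies
\[
\max_j\,\sup_{y\in\dom}\,h_i''(y_i)\,|A_{ij}(y)-a_i(y)\delta_{ij}|<\infty.
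\]
\item[\textbf{(H4)}] $A\in C^0(K;\R^{n\times n})$.
\end{itemize}
Each of the two alternative sets of hypotheses of \cite[Theorem 6]{BRZ} implies these conditions and the boundedness of $f$. We do not need the monotonicity and doubling of $h_i''$ or the continuity of $a_i$ assumed there.

\begin{prop}\label{entropy}
If {\rm(H1)--(H4)} hold, then $A$ has a regular entropy.
\end{prop}

\subsection{Main partial regularity result}

\begin{theorem}[Partial $C^{0,\alpha}$-regularity]\label{main}
Assume {\rm(H1)--(H4)} or, more generally, that $A$ is continuous on $K$ and has a regular entropy. Let $u$ be a bounded weak solution of \eqref{system}. Then there is an open set $\Lambda_0\subset\Lambda$ such that $u\in C^{0,\alpha}_{\rm loc}(\Lambda_0)$ for every $\alpha\in(0,1)$, and every $z\in\Sigma:=\Lambda\setminus\Lambda_0$ satisfies
\begin{equation}\label{characterization}
\liminf_{r\to0}\fint_{\Cc_r(z)}|u-(u)_{z,r}|^2>\epsilon_0,\qquad
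\liminf_{r\to0}r^{-d}\int_{\Cc_r(z)}|\nabla u|^2>\epsilon_1,
\end{equation}
with structural constants $\epsilon_0,\epsilon_1>0$.
\end{theorem}

\begin{corollary}\label{dimension}
In the setting of Theorem~\ref{main}, $H^{d-\gamma}(\Sigma)=0$ for a structural $\gamma>0$. In fact, every compact subset of $\Sigma$ has upper Minkowski dimension at most $d-2\gamma$.
\end{corollary}

\begin{theorem}[Partial $C^{1,\sigma}$-regularity]\label{higher}
In the setting of Theorem~\ref{main}, let $\sigma\in(0,1)$ and $z_0\in\Lambda_0$. If $A$ is of class $C^{0,\sigma}$ in a neighborhood of $u(z_0)$ in $K$, then $\nabla u$ is of class $C^{0,\sigma}$ near $z_0$. In particular, $A\in C^{0,\sigma}(K)$ implies $\nabla u\in C^{0,\sigma}_{\rm loc}(\Lambda_0)$.
\end{theorem}

Remark~\ref{boundary} compares this hypothesis with the wording of \cite[Theorem 7]{BRZ}.

\subsection{Strategy of the proof: One decay estimate}
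From now on, except in Sections~\ref{sec_entropy} and~\ref{sec_models}, $u$ is as in Theorem~\ref{main} and $g$ is a regular entropy. For $k\in\{0,1\}$ let $\mathcal P_k$ be the space of $\R^n$-valued polynomials of degree at most $k$ in $x$, independent of $t$. For admissible $(z,r)$ set
\[
E_k(z,r):=\min_{\ell\in\mathcal P_k}\Big(\fint_{\Cc_r(z)}|u-\ell|^2\Big)^{\frac12},\qquad
\omega(z,r):=\Big(\fint_{\Cc_r(z)}|A(u)-A((u)_{z,r})|^{d+3}\Big)^{\frac1{d+3}}.
\]
For $k=0$ the minimizer is $(u)_{z,r}\in K$. Clearly $E_k\lesssim1$, $\omega\lesssim1$, and
\begin{equation}\label{monotone}
E_k(z,\theta r)\le\theta^{-\frac{d+2}2}E_k(z,r)\qquad(0<\theta\le1).
\end{equation}
The following three estimates hold for every admissible $(z,r)$.

\begin{lemma}[Poincar\'e inequality]\label{poincare}
$\displaystyle E_0(z,r)^2\lesssim\fint_{\Cc_r(z)}r|\nabla u|+r^2$.
\end{lemma}

\begin{lemma}[Caccioppoli inequality]\label{caccioppoli}
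$\displaystyle\fint_{\Cc_{r/2}(z)}r^2|\nabla u|^2\lesssim E_0(z,r)^2+r^4$.
\end{lemma}

\begin{prop}[Excess decay]\label{decay}
There is a structural $C_0$ such that, for $k\in\{0,1\}$ and $0<\theta\le\frac18$,
\[
E_k(z,\theta r)\le C_0\theta^{k+1}E_k(z,r)+C_0\theta^{-\frac{d+2}2}\big(\omega(z,r)E_0(z,r)+r^2\big).
\]
\end{prop}

Iterating Proposition~\ref{decay} with $k=0$ gives Theorem~\ref{main}, and with $k=1$ it gives Theorem~\ref{higher}. Decay is converted into regularity by the classical criterion of Campanato, see \cite{DP} for the parabolic metric. We recall its proof in the form that we need.

\begin{lemma}[Campanato's criterion]\label{campanato}
Let $k\in\{0,1\}$ and $k<s<k+1$. Suppose that, for all $z$ in an open set $U$, the pair $(z,R)$ is admissible and $E_k(z,r)\le Cr^s$ for $r\le R$. If $k=0$, then $u\in C^{0,s}_{\rm loc}(U)$. If $k=1$, then $u\in C^{0,1}_{\rm loc}(U)$ and $\nabla u\in C^{0,s-1}_{\rm loc}(U)$.
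\end{lemma}

\begin{proof}
On $\mathcal P_k$, the norm $[\ell]_{x,r}:=|\ell(x)|+r|\nabla\ell|$ is comparable to the quadratic mean over $B_r(x)$. Hence the minimizers $\ell_{z,r}$ satisfy $[\ell_{z,r}-\ell_{z,r'}]_{x,r}=O(r^s)$ for $r/2\le r'\le r$, uniformly in $z\in U$. As $s>k$, summing over dyadic radii shows that $\ell_{z,r}$ has a limit $\ell_z$, with $[\ell_{z,r}-\ell_z]_{x,r}=O(r^s)$. Thus $\nabla\ell_z$ is bounded in $z$, and the quadratic mean of $u-\ell_z$ on $\Cc_r(z)$ is $O(r^s)$. By Lebesgue's theorem $z\mapsto\ell_z(x)$ is a representative of $u$. If $z,z'\in U$, $t\le t'$, and $r:=\delta(z,z')\le R/2$, then $\Cc_r(z)\subset\Cc_{2r}(z')$, so
\[
|u(z)-\ell_{z'}(x)|+r|\nabla\ell_z-\nabla\ell_{z'}|=[\ell_z-\ell_{z'}]_{x,r}=O(r^s).
\]
For $k=0$ this is the claim. For $k=1$, the case $t=t'$ shows that $\nabla u(z')=\nabla\ell_{z'}$, and both claims follow.
\end{proof}

\section{Proof of Proposition \ref{entropy}: Truncating the Hessian}\label{sec_entropy}

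The splitting of $\rho$ below is a variant of that in \cite[Section 4]{BRZ}. We truncate the values of $h_i''$ instead of gluing in the variable $y_i$.

\begin{proof}
Put $a_i:=\mu$ if $h_i''$ is bounded. By (H3) and (H4) we have $h''A=D+B$ on $\dom$, where $D=\diag(a_ih_i'')$ and the operator norm of $B$ is bounded by a constant $L$. Define
\[
N:=\frac1\mu\Big(\nu n+\frac\lambda2+\frac{L^2}{2\lambda}\Big),\qquad H(y):=\diag\big(\min\{h_i''(y_i),N\}\big).
\]
Fix $y\in\dom$ and $\rho\in V$. Let $s_i:=N/h_i''(y_i)$ if $h_i''(y_i)>N$, and $s_i:=1$ otherwise. Write $\rho=\xi+\zeta$ with $\xi_i:=s_i\rho_i$. Then $H\rho=h''\xi$ and
\[
\xi\cdot D\zeta=N\sum_ia_i(1-s_i)\rho_i^2\ge\mu N|\zeta|^2.
\]
Since either $\nu=0$ or $\sum_i\xi_i=-\sum_i\zeta_i$, we also have $\nu(\sum_i\xi_i)^2\le\nu n|\zeta|^2$. Applying (H2) to $\xi$ gives
\begin{align*}
\rho\cdot HA\rho&=\xi\cdot h''A\xi+\xi\cdot D\zeta+\xi\cdot B\zeta\\
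&\ge\lambda|\xi|^2+(\mu N-\nu n)|\zeta|^2-L|\xi||\zeta|
\ge\frac\lambda2\big(|\xi|^2+|\zeta|^2\big)\ge\frac\lambda4|\rho|^2.
\end{align*}

To pass from $\dom$ to $K$, fix $y^*\in\dom$ and $\tau\in(0,1)$. Then $y^\tau:=(1-\tau)y+\tau y^*\in\dom$ for all $y\in K$. The matrix $\tau\,\mathrm{Id}+H(y^\tau)$ is diagonal, and its $i$-th entry is a function of $y_i$ alone, continuous near $[0,d_i]$. It is therefore the Hessian of a $C^2$ function $g(y)=\sum_ig_i(y_i)$. For small $\tau$, the uniform continuity of $A$ gives
\[
|g''(y)A(y)-H(y^\tau)A(y^\tau)|\le\tau|A(y)|+N|A(y)-A(y^\tau)|\le\frac\lambda8\qquad(y\in K).
\]
So \eqref{coercive} holds with $\lambda_0=\min\{\tau,\lambda/8\}$.
\end{proof}

\section{Proof of Theorem \ref{models}}\label{sec_models}

By Theorems~\ref{main} and~\ref{higher} and Corollary~\ref{dimension}, it suffices to check that $A$ is Lipschitz on $K$ and has a regular entropy. The first property is evident except in Example~\ref{MS}.

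\subsection{Volume-filling systems}
Take $h_i''=1/y_i$. The matrix \eqref{M} satisfies (H3) with $a_i=\sum_lk_{il}y_l\ge\mu:=\min k_{ij}$. It satisfies (H2) because
\[
\rho\cdot h''M\rho=\frac12\sum_{i,j}k_{ij}y_iy_j\Big(\frac{\rho_i}{y_i}-\frac{\rho_j}{y_j}\Big)^2
\ge\mu\sum_i\frac{\rho_i^2}{y_i}-\mu\Big(\sum_i\rho_i\Big)^2.
\]
So $M$ has a regular entropy $g$, which settles Example~\ref{HB}. By \eqref{coercive}, $M(y):V\to V$ is invertible for all $y\in K$, with uniformly bounded inverse $A(y)$. The identity $A(y)-A(y')=A(y)(M(y')-M(y))A(y')$ shows that $A$ is Lipschitz. Finally, as in \cite[Section 5.1]{BRZ}, for $\rho\in V$ and $\xi:=A\rho$ we have $\rho\cdot g''A\rho=\xi\cdot g''M\xi\ge\lambda_0|\xi|^2$ and $|\rho|\le|M||\xi|$. Hence $g$ is a regular entropy for Example~\ref{MS} too.

\subsection{Non volume-filling systems}
The following choices give (H2), since $\dom$ is bounded:
\begin{align*}
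&\text{Example \ref{SKT}:}&h''&=\diag\Big(\frac1{\alpha_{12}y_1},\frac1{\alpha_{21}y_2}\Big),&
\rho\cdot h''A\rho&\ge\frac{\alpha_{10}\rho_1^2}{\alpha_{12}y_1}+\frac{\alpha_{20}\rho_2^2}{\alpha_{21}y_2}+\frac{(y_2\rho_1+y_1\rho_2)^2}{y_1y_2};\\
&\text{Example \ref{SC}:}&h''&=\diag\Big(\frac1{y_1},\frac1{y_2}\Big),&
\rho\cdot h''A\rho&=\frac{\mu_1\rho_1^2/y_1+\mu_2\rho_2^2/y_2+\mu_1\mu_2(\rho_1+\rho_2)^2}{1+\mu_2y_1+\mu_1y_2};\\
&\text{Example \ref{PKS}:}&h''&=\diag\Big(\frac1{y_1},\frac\beta{\delta_0}\Big),&
\rho\cdot h''A\rho&=\frac{\rho_1^2}{y_1}+\frac{\rho_2^2}{\delta_0}.
\end{align*}
In each case the off-diagonal entries of $h''A$ are bounded and $A_{ii}>0$ on $K$. So (H3) holds with $a_i=A_{ii}$, and Proposition~\ref{entropy} applies. \qed

\section{Proofs of Lemmas \ref{poincare} and \ref{caccioppoli}: Poincar\'e and Caccioppoli inequalities}\label{sec_basic}

In this section and the next we rescale $\Cc_r(z)$ to $\Cc_1$. The rescaled function, still called $u$, solves
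\begin{equation}\label{scaled}
\partial_tu-\nabla\cdot A(u)\nabla u=F\quad\text{in }\Cc_1,\qquad|F|\lesssim r^2.
\end{equation}
Its gradient is $r$ times the original one. The quantities $b:=(u)_{z,r}$, $E_k:=E_k(z,r)$, and $\omega:=\omega(z,r)$ are unchanged. We fix $\eta\in C_c^\infty(B_1\times(-1,1))$ with $0\le\eta\le1$ and $\eta=1$ on $\Cc_{1/2}$. The first argument goes back to \cite{S}. The second is the relative entropy estimate of \cite{BRZ}, which we need only for a constant reference state.

\begin{proof}[Proof of Lemma \ref{poincare}]
Fix $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and let $m(t):=\int u(x,t)\chi(x)\dd x\in K$. By \eqref{scaled}, $m$ is absolutely continuous on $[-1,0]$ with $m'=\int(\chi F-A(u)\nabla u\,\nabla\chi)\dd x$. The Poincar\'e inequality on $B_1$ now gives
\[
\int_{\Cc_1}|u-m(0)|\lesssim\int_{\Cc_1}|u-m(t)|+\int_{-1}^0|m'|\lesssim\int_{\Cc_1}|\nabla u|+r^2.
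\]
It remains to note that $E_0^2\le\fint_{\Cc_1}|u-m(0)|^2\le\diam(K)\fint_{\Cc_1}|u-m(0)|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{caccioppoli}]
Let $G(y):=g(y)-g(b)-g'(b)\cdot(y-b)$. On $K$ we have $0\le G(y)\lesssim|y-b|^2$ and $|G'(y)|\lesssim|y-b|$. For $\varphi\in C_c^\infty(\Cc_1)$, testing \eqref{scaled} with $\varphi G'(u)$ yields
\[
\int\varphi\,\nabla u:g''(u)A(u)\nabla u
=\int\Big(G(u)\partial_t\varphi-G'(u)\cdot A(u)\nabla u\,\nabla\varphi+\varphi\,G'(u)\cdot F\Big).
\]
To justify this, mollify \eqref{scaled} in space and time, multiply by $\varphi G'(u_\varepsilon)$, and integrate by parts. The mollification $u_\varepsilon$ takes values in $K$. One can pass to the limit because $u_\varepsilon\to u$ a.e., while $\nabla u_\varepsilon\to\nabla u$ and $(A(u)\nabla u)_\varepsilon\to A(u)\nabla u$ in $L^2_{\rm loc}$.

Take $\varphi=\eta^2\psi_j(t)$, where $\psi_j$ is smooth and nonincreasing, equal to $1$ for $t\le-2/j$ and to $0$ for $t\ge-1/j$. The term containing $\psi_j'$ is nonpositive. Using \eqref{coercive} and letting $j\to\infty$, we get
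\[
\int_{\Cc_1}\eta^2|\nabla u|^2\lesssim\int_{\Cc_1}\big(|u-b|^2+\eta|\nabla u||u-b|+r^2|u-b|\big).
\]
Young's inequality finishes the proof.
\end{proof}

\section{Argument for Proposition \ref{decay}: Duhamel's formula}

\begin{proof}
\emph{Step 1: The kernel.} The scalar product $\langle\rho,\rho'\rangle:=\rho\cdot g''(b)\rho'$ is equivalent to the Euclidean one, with structural constants. Let $P$ be the projection onto $V$ that is orthogonal for this product, and let $A_0:=PA(b)|_V$. (Without volume filling, $P=\mathrm{Id}$.) For $\rho\in V$ we have $\langle\rho,A_0\rho\rangle=\langle\rho,A(b)\rho\rangle\ge\lambda_0|\rho|^2$. Differentiating $\langle e^{-sA_0}\rho,e^{-sA_0}\rho\rangle$ thus gives $|e^{-sA_0}|\lesssim e^{-cs}$ for $s\ge0$, with a structural $c>0$.

Consequently $\xi\mapsto e^{-|\xi|^2A_0}$ is a Schwartz function on $\R^d$ with structural bounds on its seminorms, and so is its inverse Fourier transform $\Psi$. The fundamental solution of $\mathcal L:=\partial_t-A_0\Delta$ is
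\[
\Gamma(x,t):=t^{-d/2}\Psi(x/\sqrt t)\quad(t>0),\qquad\Gamma(x,t):=0\quad(t\le0).
\]
Since $\Psi$ and its derivatives decay rapidly, $\Gamma$ is smooth away from the origin, and
\begin{equation}\label{kernel}
|\partial_t^i\nabla^j\Gamma(z')|\lesssim\delta(z',0)^{-d-2i-j}\qquad(2i+j\le3).
\end{equation}
In particular, $\Gamma$ and $\nabla\Gamma$ are bounded in $L^q(B_1\times(-1,1))$ for $q:=\frac{d+3}{d+2}$, because $(d+1)q<d+2$.

\smallskip
\emph{Step 2: The decomposition.} Let $\ell$ be the minimizer in $E_k$ and $w:=u-\ell$. The $L^2$-projection onto $\mathcal P_k$ acts componentwise and fixes constants, so $w$, like $u-b$, takes values in $V$. Applying $P$ to \eqref{scaled} gives
\[
\mathcal Lw=\nabla\cdot Y+PF,\qquad Y:=P\big(A(u)-A(b)\big)\nabla u.
\]
Let $\zeta(x,t):=\eta(2x,4t)$. For $t<0$ this function equals $1$ on $\Cc_{1/4}$ and vanishes outside $\Cc_{1/2}$. On $\R^d\times(-\infty,0)$ the product rule gives
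\[
\mathcal L(\zeta w)=w\,\partial_t\zeta+A_0w\,\Delta\zeta-2\nabla\cdot(A_0w\otimes\nabla\zeta)
+\nabla\cdot(\zeta Y)+\zeta PF-Y\nabla\zeta.
\]
By Duhamel's formula, $\zeta w=v+e$ for $t<0$, where
\begin{align*}
v&:=\Gamma*\big(w\,\partial_t\zeta+A_0w\,\Delta\zeta\big)-2\sum_{j=1}^d\partial_j\Gamma*(A_0w\,\partial_j\zeta),\\
e&:=\sum_{j=1}^d\partial_j\Gamma*(\zeta Y_j)+\Gamma*\big(\zeta PF-Y\nabla\zeta\big).
\end{align*}
Here $Y_j$ is the $j$-th column of $Y$, the convolutions are in space and time, and all sources are extended by zero outside $\Cc_{1/2}$.

\smallskip
\emph{Step 3: The estimates.} The sources of $v$ vanish outside $\Cc_{1/2}\setminus\Cc_{1/4}$, a set at distance at least $1/8$ from $\Cc_{1/8}$. By \eqref{kernel}, $v$ is smooth near $\overline{\Cc_{1/8}}$, and on this set
\[
|\nabla v|+|\nabla^2v|+|\partial_tv|\lesssim\|w\|_{L^1(\Cc_1)}\lesssim E_k.
\]
So the Taylor polynomial $\tilde\ell\in\mathcal P_k$ of $v(\cdot,0)$ at $x=0$ satisfies $|v-\tilde\ell|\lesssim\theta^{k+1}E_k$ on $\Cc_\theta$.

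Define $p\in(1,2)$ by $\frac1p=\frac12+\frac1{d+3}$, so that $\frac1p+\frac1q=1+\frac12$. Young's convolution inequality, H\"older's inequality, and Lemma~\ref{caccioppoli} give, in this order,
\[
\|e\|_{L^2(\Cc_{1/8})}\lesssim\|Y\|_{L^p(\Cc_{1/2})}+r^2
\lesssim\omega\,\|\nabla u\|_{L^2(\Cc_{1/2})}+r^2\lesssim\omega E_0+r^2.
\]
On $\Cc_\theta$ we have $u-(\ell+\tilde\ell)=(v-\tilde\ell)+e$. Taking the quadratic mean over $\Cc_\theta$ proves the proposition.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{dimension}: Partial $C^{0,\alpha}$-regularity}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Set $\Phi(z,r):=E_0(z,r)+r$. Proposition~\ref{decay} with $k=0$ gives
\[
\Phi(z,\theta r)\le\Big[(C_0+1)\theta+C_0\theta^{-\frac{d+2}2}\big(\omega(z,r)+r\big)\Big]\Phi(z,r).
\]
As $A$ is continuous on the compact set $K$, for each $\kappa>0$ there is $C_\kappa$ with $|A(y)-A(y')|^{d+3}\le\kappa+C_\kappa|y-y'|^2$ on $K\times K$. Hence $\omega^{d+3}\le\kappa+C_\kappa E_0^2$, so $\omega+r$ is uniformly small when $\Phi$ is small.

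Given $\alpha\in(0,1)$, choose $\theta\le\frac18$ so that the first term in the bracket is at most $\theta^\alpha/2$. Then choose $\epsilon(\alpha)\in(0,1)$ so that the second is at most $\theta^\alpha/2$ whenever $\Phi(z,r)<\epsilon(\alpha)$. In that case $\Phi(z,\theta r)\le\theta^\alpha\Phi(z,r)<\epsilon(\alpha)$, and the step can be repeated. With \eqref{monotone} we obtain, for admissible $(z,R)$,
\begin{equation}\label{criterion}
\Phi(z,R)<\epsilon(\alpha)\quad\Longrightarrow\quad E_0(z,r)\le C_\alpha(r/R)^\alpha\quad\text{for all }r\le R.
\end{equation}

Define $\Lambda_0:=\{z\in\Lambda:\liminf_{r\to0}E_0(z,r)=0\}$. If $z_0\in\Lambda_0$ and $\alpha\in(0,1)$, there is an admissible $(z_0,R)$ with $\Phi(z_0,R)<\epsilon(\alpha)$. Since $\Phi(\cdot,R)$ is continuous, the same holds for all $z$ in a neighborhood $U$ of $z_0$. By \eqref{criterion} and Lemma~\ref{campanato}, $U\subset\Lambda_0$ and $u\in C^{0,\alpha}_{\rm loc}(U)$. This proves the first assertion.

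If $z\in\Sigma$, then \eqref{criterion} forces $E_0(z,r)+r\ge\epsilon(\frac12)$ for every admissible $(z,r)$. By Lemma~\ref{poincare} there are therefore structural $c_*,r_*>0$ such that
\begin{equation}\label{lower}
E_0(z,r)\ge c_*\quad\text{and}\quad\fint_{\Cc_r(z)}r|\nabla u|\ge c_*
\qquad\text{if $z\in\Sigma$, $r\le r_*$, and $(z,r)$ is admissible.}
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{characterization} follows with $\epsilon_0=c_*^2/2$ and $\epsilon_1=|B_1|c_*^2/2$.
\end{proof}

\subsection{Proof of Corollary \ref{dimension}: Counting singular cylinders}

\begin{proof}
Let $S\subset\Sigma$ be compact and nonempty. We consider radii $r\le r_S$, where $r_S\le r_*$ is so small that all cylinders below remain admissible when their radii are doubled. Since $u$ is bounded, Lemma~\ref{caccioppoli} gives a structural $C_*$ with
\begin{equation}\label{upper}
\fint_{\Cc_R(z)}R^2|\nabla u|^2\le C_*\qquad\text{whenever $(z,2R)$ is admissible.}
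\end{equation}
Fix $\kappa\in(0,1)$ with $\kappa(1+C_*)\le c_*/2$. Every $s\ge0$ satisfies
\[
s\le\kappa+\kappa s^2+\kappa^{-1}s^2\,\mathbf 1_{\{\kappa<s\le1/\kappa\}}.
\]
Put $s=r|\nabla u|$ and average over $\Cc_r(z)$ with $z\in S$. By \eqref{lower} and \eqref{upper},
\begin{equation}\label{band}
\int_{\Cc_r(z)\cap\{\kappa<r|\nabla u|\le1/\kappa\}}|\nabla u|^2\ge c_1r^d,\qquad c_1:=\tfrac12\kappa c_*|B_1|.
\end{equation}

Let $S_r$ be the open $r$-neighborhood of $S$ for the metric $\delta$, and consider the nondecreasing function
\[
I(r):=\int_{S_r\cap\{r|\nabla u|>\kappa\}}|\nabla u|^2.
\]
Choose a maximal family of points $z_i\in S$ with mutual distances at least $2r$, and let $\mathcal N(r)$ be their number. The cylinders $\Cc_r(z_i)$ are disjoint and lie in $S_r$, while the integral $I(\kappa^2r)$ only involves points of $S_r$ where $r|\nabla u|>1/\kappa$. Moreover, $S_r$ is covered by the $\delta$-balls of radius $3r$ about the $z_i$, and hence by the cylinders $\Cc_{6r}(x_i,t_i+9r^2)$. So \eqref{band} and \eqref{upper} give
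\begin{equation}\label{count}
c_1\mathcal N(r)r^d\le I(r)-I(\kappa^2r),\qquad I(r)\le C_1\mathcal N(r)r^d,
\end{equation}
with a structural $C_1>c_1$. Therefore
\[
I(\kappa^2r)\le(1-c_1/C_1)\,I(r)\le(\kappa^2)^{2\gamma}I(r)
\]
for a structural $\gamma\in(0,d/2)$. Iteration and monotonicity yield $I(r)=O(r^{2\gamma})$, and then \eqref{count} gives $\mathcal N(r)=O(r^{2\gamma-d})$.

The $\delta$-balls of radius $2r$ about the $z_i$ cover $S$, so $S$ has upper Minkowski dimension at most $d-2\gamma$. Also $\mathcal N(r)(4r)^{d-\gamma}\to0$, whence $H^{d-\gamma}(S)=0$. Finally, $\Sigma$ is relatively closed in $\Lambda$ and thus a countable union of compact sets.
\end{proof}

\section{Proof of Theorem \ref{higher}: Partial $C^{1,\sigma}$-regularity}\label{sec_higher}

As in \cite{GS,BRZ}, we first bound the gradient and then obtain the exponent $\sigma$. The same argument serves for both steps.

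\begin{proof}
Suppose that $u$ is of class $C^{0,\alpha}$ near $z_0$ for some $\alpha\in(\frac1{1+\sigma},1]$, and put $s:=\alpha(1+\sigma)\in(1,2)$. For $z$ near $z_0$ and $r\le R$, with $R$ small, the values and the mean of $u$ on $\Cc_r(z)$ lie in the set where $A$ is of class $C^{0,\sigma}$. Hence $E_0(z,r)\le Cr^\alpha$ and $\omega(z,r)\le Cr^{\alpha\sigma}$. Choose $\theta\le\frac18$ with $C_0\theta^2\le\theta^s/2$. Proposition~\ref{decay} with $k=1$ gives
\[
\frac{E_1(z,\theta r)}{(\theta r)^s}\le\frac12\,\frac{E_1(z,r)}{r^s}+C',
\]
with $C'$ independent of $z$ and $r$. By iteration and \eqref{monotone}, $r^{-s}E_1(z,r)$ is uniformly bounded. Lemma~\ref{campanato} shows that $u\in C^{0,1}$ and $\nabla u\in C^{0,s-1}$ near $z_0$.

By Theorem~\ref{main} this argument applies with some $\alpha<1$. Its conclusion allows us to repeat it with $\alpha=1$, and then $s-1=\sigma$.
\end{proof}

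\begin{remark}\label{boundary}
The hypothesis of \cite[Theorem 7]{BRZ} is printed as $A\in C^{0,\sigma}_{\rm loc}(\dom)$, but the proof and all applications there use H\"older continuity up to the boundary, which is the last case of Theorem~\ref{higher}. If the hypothesis is imposed only in the interior, Theorem~\ref{higher} still applies wherever $u(z_0)\in\dom$. At the remaining points the conclusion can fail.

For example, let $n=1$, $\dom=(0,1)$, $h(y)=y^2$, and $A(y)=2+y\sin(e^{1/y})$. Let $W(x)=\frac14(1-J_0(|x|))$ on the disc in $\R^2$ whose radius is the first positive critical point of the Bessel function $J_0$, and define $u$ by $\int_0^uA=W$. Then $u$ is a stationary $C^1$ solution with no-flux boundary data and $f(y)=\int_0^yA-\frac14$, so $\Lambda_0=\Lambda$. Its radial derivative is $u'=W'/A(u)$. At the radii $r_j\to0$ where $e^{1/u}=(j+\frac12)\pi$, we have $u(r_j)\asymp r_j^2\asymp1/\log j$ and $A(u(r_j))=2+(-1)^ju(r_j)$. Thus $r_j-r_{j+1}=O(1/j)$, whereas $|u'(r_j)-u'(r_{j+1})|\asymp(\log j)^{-3/2}$. So $\nabla u$ is not H\"older continuous near $x=0$.
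\end{remark}

\end{document}
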